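\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{porter}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\Dmu}{\mathscr{D}_{LR(\mu)}}
\newcommand{\Rmu}{\mathscr{R}_{LR(\mu)}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\mb}{\overline{\mathbf{m}}}
\newcommand{\cs}{2^\omega}
\newcommand{\str}{2^{<\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hull}{hull}
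\DeclareMathOperator{\dom}{dom}

\title{Trivial measures beyond distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Porter showed that every finite distributive lattice is the structure of the $LR(\mu)$-degrees for some trivial computable measure $\mu$, and asked about non-distributive and infinite lattices. We realize every finite join-distributive lattice, and more generally the lattice of every hyperarithmetical convex geometry, by a measure for which each degree contains a Martin-L\"of random oracle. We also prove a converse, and so determine exactly which countable partial orders are formed by the $LR(\mu)$-degrees of random oracles. Arbitrary oracles give more: every finite lattice is a sublattice of a finite lattice of $LR(\mu)$-degrees.
\end{abstract}

\maketitle

\section{Introduction}

Oracles can be compared according to which Martin-L\"of random sequences they derandomize. For the Lebesgue measure, this comparison is the $LR$-reducibility of Nies \cite{Nie05}. Porter \cite{Por15} extended it to an arbitrary computable measure $\mu$ by putting
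\[
X\leq_{LR(\mu)}Y\quad\Longleftrightarrow\quad\MLR_\mu^Y\subseteq\MLR_\mu^X.
\]
He found that the resulting degree structure $\Dmu$ can take many forms even when $\mu$ is \emph{trivial}, that is, concentrated on its atoms.

\begin{porter}[{\cite[Theorem 5.2]{Por15}}]
Every finite distributive lattice is isomorphic to $\Dmu$ for some trivial computable measure $\mu$.
\end{porter}

Porter asked whether every infinite computable distributive lattice can be realized in this way, and whether any finite non-distributive lattice can. Trivial measures have since been studied in connection with initial segment complexity \cite{HP17} and Cantor--Bendixson rank \cite{HP19}, but the theorem above appears to be the strongest published realization result.

In this paper we extend it and find the exact limit of the extension. Let $\Rmu$ be the suborder of $\Dmu$ consisting of the degrees that contain a sequence which is Martin-L\"of random for the Lebesgue measure. We prove the following.
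\begin{itemize}
\item[(1)] The closed sets of any hyperarithmetical convex geometry, ordered by reverse inclusion, are isomorphic to $\Dmu$ for a trivial computable $\mu$ with $\Rmu=\Dmu$ (Theorem \ref{thm:realize}). In particular, every finite join-distributive lattice is realized.
\item[(2)] Conversely, for any computable $\mu$, if $\Rmu$ or $\MLR_\mu$ is countable, then $\Rmu$ is such a lattice (Theorem \ref{thm:necessary}). This classifies the countable orders $\Rmu$ (Theorem \ref{thm:classify}). The finite ones are exactly the join-distributive lattices.
\item[(3)] Every finite lattice embeds, preserving meets, joins, $0$ and $1$, into a finite lattice $\Dmu$ with $\mu$ trivial (Theorem \ref{thm:embed}). So once non-random oracles are counted, no finite sublattice is forbidden.
\end{itemize}
Thus Porter's second question has a positive answer. His first has a negative answer as stated, for a simple reason: joining representatives of all degrees shows that a countable $\Dmu$ has a greatest element, which $(\omega,\leq)$ lacks. On the other hand, Theorem \ref{thm:classify} gives a positive answer for every computable lattice that is isomorphic to the lattice of all upward closed subsets of a partial order. We do not determine whether every finite lattice is itself isomorphic to some $\Dmu$.

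Section \ref{sec:background} collects background. In Section \ref{sec:antiexchange} we prove an anti-exchange law for the $LR$-degrees, by way of a criterion for $K$-triviality, and deduce (2). Section \ref{sec:geometries} contains the proof of (1), and Section \ref{sec:lattices} the proof of (3).

For computability and randomness we follow \cite{DH10,Nie09}. We write $\lambda$ for the Lebesgue measure and $\MLR^X$ for $\MLR_\lambda^X$; the word ``random'' refers to $\lambda$ unless another measure is named. The cylinder of a string $\sigma$ is $\cyl\sigma$, and $\lambda(U\mid\sigma)$ is the conditional measure of $U$ in $\cyl\sigma$. The $x$th column of $Z\in\cs$ is $Z^{[x]}$. Strings and other finite objects are identified with natural numbers. For nonnegative functions, $f\lesssim g$ means that $f\leq cg$ for some constant $c$, and $\|f\|=\sum_xf(x)$.

\section{Complexity, Randomness, and Convex Geometries}\label{sec:background}

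\subsection{Relative complexity}

Let $\m^X(x)=2^{-K^X(x)}$, where $K^X$ is prefix-free complexity relative to $X$, and let $\m$ be the unrelativized version. For a string $\sigma$, let $\m^\sigma$ be the approximation obtained with oracle $\sigma$ in $|\sigma|$ steps, with $\m^\sigma(x)=0$ for $x\geq|\sigma|$. Let $\sigma^-$ be $\sigma$ without its last bit, and put
\[
d_\sigma=\m^\sigma-\m^{\sigma^-},\qquad \Delta(\sigma)=\|d_\sigma\|,\qquad T^X(n)=\sum_{t\geq n}\Delta(X\uh t),
\]
with $d_\sigma=0$ for the empty string. Thus $\m^X=\sum_td_{X\uh t}$, and the numbers $T^X(n)>0$ are the tails of $\Omega^X=\|\m^X\|$.

We use the following standard facts freely. Every summable $X$-left-c.e.\ function is $\lesssim\m^X$. The real $\Omega^X$ is $X$-random. We have $Z\in\MLR^X$ if and only if $2^n\m^X(Z\uh n)$ is bounded, if and only if $Z$ lies in only finitely many members of each Solovay test relative to $X$. Van Lambalgen's theorem holds relative to any oracle. Finally, $A\leq_{LR}B$ if and only if $\m^A\lesssim\m^B$ \cite{KMS12}.

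A sequence $A$ is \emph{$K$-trivial relative to $B$} if $\m^B(n)\lesssim\m^B(A\uh n)$. We need the relativized forms of the main theorems on $K$-triviality.

\begin{theorem}[\cite{Nie05,HNS07}]\label{thm:Ktriv}
If $A$ is $K$-trivial relative to $B$, then $A\oplus B\leq_{LR}B$ and $(A\oplus B)'\leq_TB'$. If $A\leq_TZ$ for some $Z\in\MLR^{A\oplus B}$, then $A$ is $K$-trivial relative to $B$.
\end{theorem}

If $A\equiv_{LR}B$, then $\m^B(n)\lesssim\m^A(n)\lesssim\m^A(A\uh n)\lesssim\m^B(A\uh n)$, so $A\leq_TB'$. This gives the known fact that every $LR$-degree is countable.

\subsection{Tests and tally functionals}

The first lemma is the familiar iteration argument that goes back to Ku\v{c}era.

\begin{lemma}\label{lem:iterate}
\begin{itemize}
\item[($i$)] Let $V(\sigma)\subseteq\cyl\sigma$ be uniformly $\Sigma^0_1(X)$ classes with $\lambda(V(\sigma)\mid\sigma)\leq q<1$. If $Z\in V(Z\uh n)$ for all $n\geq n_0$, then $Z\notin\MLR^X$.
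\item[($ii$)] If $P$ is a $\Pi^0_1$ class and $Z\in P$ is random, then $\lambda(P\mid Z\uh n)\geq1/2$ for infinitely many $n$.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) Start from $\{Z\uh n_0\}$ and repeatedly replace each string $\sigma$ by an $X$-c.e.\ prefix-free set generating $V(\sigma)$. After $k$ rounds we have a class of measure at most $q^k$ that contains $Z$.

($ii$) Let $V(\sigma)=P_s\cap\cyl\sigma$ for the first clopen approximation $P_s$ with $\lambda(P_s\mid\sigma)<1/2$, and let $V(\sigma)$ be empty if there is none. Now apply ($i$).
\end{proof}

For the Lebesgue measure, the next lemma is due to Miller and Yu \cite{MY08}.

\begin{lemma}\label{lem:invariance}
Let $\mu,\nu$ be computable measures. If $R\in\MLR_\mu$, $Z\in\MLR_\nu^X$, and $R\leq_TZ$, then $R\in\MLR_\mu^X$.
\end{lemma}

\begin{proof}
Let $R=\Phi^Z$ and $O_\sigma=\{Y:\Phi^Y\succeq\sigma\}$. The map $\sigma\mapsto\nu(O_\sigma)$ is a left-c.e.\ continuous semimeasure. Since $R$ is $\mu$-random, there is an integer $c$ with $\nu(O_\sigma)<c\mu(\sigma)$ for all $\sigma\prec R$. Let $O'_\sigma$ be the union of those finite stages of $O_\sigma$ whose $\nu$-measure is less than $c\mu(\sigma)$. If $R\notin\MLR^X_\mu$, then $R$ fails a $\mu$-Solovay test $(\cyl{\sigma_n})_n$ relative to $X$. Then $Z$ fails the $\nu$-Solovay test $(O'_{\sigma_n})_n$.
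\end{proof}

The computable $\mu$-random sequences are exactly the atoms of $\mu$, and these are $\mu$-random relative to every oracle. Each noncomputable $\mu$-random sequence is Turing equivalent to a member of $\MLR$ \cite{ZL70,Kau91}. To pass in the other direction we use the tally functionals of \cite{BP12,Por15}.

\begin{lemma}\label{lem:tally}
Let $E\subseteq\omega$ be computable, and let $(R_i)_{i\in E}$ be random sequences such that the singletons $\{R_i\}$ are uniformly $\Pi^0_2$. Put
\[
S(X)=\{i\in E:R_i\in\MLR^X\}.
\]
There is a trivial computable measure $\mu$, with $\MLR_\mu$ countable, such that $X\leq_{LR(\mu)}Y$ if and only if $S(X)\supseteq S(Y)$.
\end{lemma}

\begin{proof}
Write $\{R_i\}=\bigcap_nV_{i,n}$ with $V_{i,n}$ uniformly $\Sigma^0_1$, and let $V_{i,n}=\emptyset$ for $i\notin E$. Let $t_i(Z,n)\leq\infty$ be the first stage at which $Z$ enters $V_{i,n}$. Define a total functional by $\Phi(0^\omega)=0^\omega$ and
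\[
\Phi(0^i1Z)=0^i1\;Z(0)\,1^{t_i(Z,0)}0\;Z(1)\,1^{t_i(Z,1)}0\cdots,
\]
and let $\mu=\lambda\circ\Phi^{-1}$. The range of $\Phi$ is closed and has full $\mu$-measure, so it contains $\MLR_\mu$. It consists of eventually constant sequences and the sequences $R_i^*=\Phi(0^i1R_i)\equiv_TR_i$. Hence $\MLR_\mu$ is countable and $\mu$ is trivial. Each $R_i^*$ is $\mu$-random, since total functionals preserve randomness. By Lemma \ref{lem:invariance}, $\MLR^X_\mu$ consists of the atoms together with the $R_i^*$ for $i\in S(X)$.
\end{proof}

\subsection{Convex geometries}

\begin{definition}
A \emph{convex geometry} is a set $E$ with a closure operator $\cl$ such that
\begin{itemize}
\item[($i$)] $\cl(\emptyset)=\emptyset$;
\item[($ii$)] the closure of a set is the union of the closures of its finite subsets;
\item[($iii$)] (anti-exchange) if $C$ is closed, $x,y\notin C$, $x\in\cl(C\cup\{y\})$ and $y\in\cl(C\cup\{x\})$, then $x=y$.
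\end{itemize}
We write $\Lat(E)$ for the lattice of closed sets under \emph{reverse} inclusion. The geometry is \emph{hyperarithmetical} if it has a copy in which $E\subseteq\omega$ and the relation $x\in\cl(F)$, for finite $F$, are hyperarithmetical.
\end{definition}

Condition ($ii$) is not always imposed in the literature; see \cite{AN16}. For finite $E$, the lattices $\Lat(E)$ are exactly the finite \emph{join-distributive} lattices \cite{Ede80}. These are the lattices in which the interval from any element other than $1$ to the join of its upper covers is Boolean.

\begin{example}
Downward closure in a partial order is a convex geometry. Here $\Lat(E)$ is isomorphic to the lattice of upward closed sets. The finite lattices of this kind are the finite distributive lattices.
\end{example}

\begin{example}
For $E\subseteq\mathbb{Q}^n$, let $\cl(F)$ consist of the points of $E$ in the convex hull of $F$. Three points on a line already give a non-distributive lattice, with seven elements.
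\end{example}

We record two standard consequences of anti-exchange.

\begin{lemma}\label{lem:geometry}
Let $E$ be a convex geometry.
\begin{itemize}
\item[($i$)] The map $x\mapsto\cl\{x\}$ is a bijection from $E$ onto the family of closed sets that have a largest proper closed subset.
\item[($ii$)] If $E_0\subseteq E$ is finite and $C$ is closed, then $E_0$ has a linear order in which $C\cap E_0$ is an initial segment and no element lies in the closure of its predecessors.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) By Zorn's lemma there is a maximal closed $M\subseteq\cl\{x\}$ with $x\notin M$. If $y\in\cl\{x\}\setminus M$, then $x\in\cl(M\cup\{y\})$ by maximality, so $y=x$. Thus $M=\cl\{x\}\setminus\{x\}$. This is the largest proper closed subset of $\cl\{x\}$, and so $\cl\{x\}$ determines $x$. Conversely, if $C$ has a largest proper closed subset $M$, then $C=\cl\{x\}$ for any $x\in C\setminus M$.

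($ii$) Among the traces of closed sets on $E_0$, take a maximal chain containing $C\cap E_0$. Suppose that $I\subsetneq J$ are consecutive in it and $x,y\in J\setminus I$. Then $x,y\notin\cl(I)$, and both $\cl(I\cup\{x\})$ and $\cl(I\cup\{y\})$ have trace $J$. So $x=y$. Order $E_0$ as its elements enter the chain.
\end{proof}

\section{An Anti-Exchange Law for the $LR$-Degrees}\label{sec:antiexchange}

For a finite set $F$ of oracles and an arbitrary class $\mathcal B$ of oracles, put
\[
\m_F=\m+\sum_{B\in F}\m^B,\qquad
\hull(\mathcal B)=\{A:\m^A\lesssim\m_F\text{ for some finite }F\subseteq\mathcal B\}.
\]
This defines a closure operator that respects $LR$-equivalence. We first show that it describes the behavior of random sequences, and then that it satisfies anti-exchange.

\subsection{Randomness relative to several oracles}

Call a family of clopen sets $I(x,k)$, for $x,k\in\omega$, an \emph{array} if
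\begin{itemize}
\item[$\circ$] $\lambda(I(x,k))=2^{-k}$;
\item[$\circ$] $I(x,k)$ and $I(x',k')$ are independent whenever $x\neq x'$;
\item[$\circ$] for each clopen $D$ and almost all $x$, the set $D$ is independent of every $I(x,k)$.
\end{itemize}

\begin{lemma}\label{lem:array}
Fix an array. Suppose that $Q=D_0\setminus(U_1\cup\dots\cup U_r)$ has positive measure, where $D_0$ is clopen, $r\geq1$, and each $U_\beta$ is open. Then there are a clopen set $D$ and a rational $\delta>0$ for which the functions
\[
f_\beta(x)=\sup\{2^{-k}:\lambda(U_\beta\cap D\mid I(x,k))>\delta\}\qquad(\sup\emptyset=0)
\]
are summable and have the following property: for almost all $x$, if $2^{-k}>\max_\beta f_\beta(x)$, then $\lambda(Q\cap I(x,k))>0$.
\end{lemma}

\begin{proof}
By the Lebesgue density theorem, there is a cylinder $D\subseteq D_0$ with $\lambda(D\setminus Q)<\lambda(D)/(4r)$. Let $\delta=\lambda(D)/(2r)$, so that $\lambda(U_\beta\cap D)<\delta/2$. If $I(x,k)$ is independent of $D$ and $2^{-k}>\max_\beta f_\beta(x)$, then $\lambda(Q\mid I(x,k))\geq\lambda(D)-r\delta>0$.

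For summability, fix $\beta$ and finitely many $x$ with $f_\beta(x)>0$. For each such $x$, take the set $I(x,k)$ with $2^{-k}=f_\beta(x)$. Let $\chi$ be the sum of the indicator functions of these sets, and let $s$ be the sum of their measures. By pairwise independence, $\chi$ has variance at most $s$. The Cauchy--Schwarz inequality gives
\[
\frac{\delta s}{2}\leq\int_{U_\beta\cap D}(\chi-s)\,d\lambda\leq\sqrt s,
\]
and so $s\leq4/\delta^2$.
\end{proof}

For one oracle on each side, the next result is the theorem of Kjos-Hanssen, Miller, and Solomon \cite{KMS12}. We follow their idea of representing a series by independent events; see also \cite{BM12}.

\begin{proposition}\label{prop:separate}
\begin{itemize}
\item[($i$)] If $Y$ is random, then $\{A:Y\in\MLR^A\}$ is closed under $\hull$.
\item[($ii$)] If $\mathcal A$ and $\mathcal B$ are countable and $\mathcal A\cap\hull(\mathcal B)=\emptyset$, then some $Y\in\MLR$ is random relative to every member of $\mathcal B$ and to no member of $\mathcal A$.
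\end{itemize}
\end{proposition}

\begin{proof}
Part ($i$) holds because $Y\in\MLR^A$ if and only if $2^n\m^A(Y\uh n)$ is bounded.

For ($ii$), we may assume that the empty oracle belongs to $\mathcal B$. Use the array $I(x,k)=\{Y:0^k\prec Y^{[x]}\}$. A \emph{condition} is a set $Q=D_0\setminus\bigcup_{B\in F}U_B$ of positive measure, where $D_0$ is clopen, $F\subseteq\mathcal B$ is finite and nonempty, and each $U_B$ is $\Sigma^0_1(B)$.

Given $B\in\mathcal B$, we can shrink a condition into $\MLR^B$ by removing a small component of the universal $B$-test. Given $A\in\mathcal A$, apply Lemma \ref{lem:array} to $Q$. Each $f_B$ is summable and $B$-left-c.e., so $f_B\lesssim\m^B$. Since $A\notin\hull(F)$, there are infinitely many $x$ with $\m^A(x)>\max_Bf_B(x)$. Hence $Q\cap I(x,K^A(x))$ is a condition for arbitrarily large $x$.

Build a decreasing sequence of conditions that treats each $B$ once and each $A$ infinitely often, and let $Y$ lie in the intersection. For each $A\in\mathcal A$, the sets $I(x,K^A(x))$ form a Solovay test relative to $A$, and $Y$ fails it.
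\end{proof}

\subsection{Comparing tails}

Given $v,\ell:\str\to[0,\infty)$, define
\[
e(\sigma)=\sup_{\tau\succeq\sigma}\ \sum_{\sigma\preceq\rho\preceq\tau}\bigl(v(\rho)-\ell(\rho)\bigr),\qquad N(v,\ell)=\{\sigma:e(\sigma)>0\}.
\]
If $v$ is $X$-left-c.e.\ and $\ell$ is $X$-computable, then $N(v,\ell)$ is $X$-c.e. The following is a version of the rising sun lemma for trees.

\begin{lemma}\label{lem:sun}
$\sum_{\sigma\in N(v,\ell)}\ell(\sigma)\leq\|v\|$.
\end{lemma}

\begin{proof}
By taking increasing limits, we may assume that $v$ has finite support. Then $N=N(v,\ell)$ is finite. Let $e^+=\max(e,0)$. We have $e(\sigma)=v(\sigma)-\ell(\sigma)+\max(e^+(\sigma0),e^+(\sigma1))$, so for $\sigma\in N$,
\[
\ell(\sigma)\leq v(\sigma)+e^+(\sigma0)+e^+(\sigma1)-e^+(\sigma).
\]
Sum over $N$. Since $e^+$ vanishes off $N$, the terms involving $e^+$ have total at most $0$.
\end{proof}

\begin{lemma}\label{lem:liminf}
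If $F$ is finite and $A\notin\hull(F)$, then
\[
\liminf_n\frac{1}{T^A(n)}\sum_{t\geq n}\m_F(A\uh t)=0.
\]
\end{lemma}

\begin{proof}
We may assume that $F$ contains the empty oracle. Suppose that the lower limit is positive. Then there is a rational $\eps>0$ such that for every $n$, some $B\in F$ satisfies $\sum_{t\geq n}\m^B(A\uh t)>\eps T^A(n)$. For this $B$, the string $A\uh n$ belongs to the $B$-c.e.\ set $N_B=N(\m^B,\eps\Delta)$. The function $f_B=\sum_{\sigma\in N_B}d_\sigma$ is $B$-left-c.e., and $\|f_B\|\leq1/\eps$ by Lemma \ref{lem:sun}. Therefore
\[
\m^A=\sum_nd_{A\uh n}\leq\sum_{B\in F}f_B\lesssim\m_F,
\]
a contradiction.
\end{proof}

Barmpalias and Lewis-Pye \cite{BL17} showed that the ratio of the tails of two left-c.e.\ random reals cannot oscillate; see also \cite{Mil17}. The next theorem is a statement of this kind for all paths of a tree. As in that work, the proof turns oscillations into a test for $\Omega$.

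\begin{theorem}\label{thm:tails}
If $A$ is not $K$-trivial relative to $B$, then
\[
\lim_n\frac{1}{T^B(n)}\sum_{t\geq n}\m^B(A\uh t)=0.
\]
\end{theorem}

\begin{proof}
Suppose that the upper limit is positive. Choose an integer $c$ such that $v=c\,\m^B$ satisfies $\sum_{t\geq n}v(A\uh t)>2T^B(n)$ for infinitely many $n$. Let $\ell(\sigma)=\Delta(B\uh|\sigma|)$, and define $e$ and $N=N(v,\ell)$ as above. Put
\[
r(\sigma)=e(\sigma)+\sum_{t<|\sigma|}\Delta(B\uh t).
\]
Then $r(\sigma)>\Omega^B$ if and only if $e(\sigma)>T^B(|\sigma|)$. Call such a string \emph{high}. High strings lie in $N$, and infinitely many prefixes of $A$ are high. Regard $N$ as a subgraph of the binary tree. We claim that only finitely many connected components of $N$ contain a high string.

Enumerate $v$ computably in $B$, starting from $0$ and adding a rational weight $a_s\geq0$ to a single string $\rho_s$ at step $s$. Let $e_s$ and $r_s$ be defined from the weights added before step $s$. The suprema defining $e_s$ are attained. These functions are uniformly $B$-computable and increase to $e$ and $r$, and $r_{s+1}\leq r_s+a_s$. Let
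\[
D_s=\{\sigma:e_{s+1}(\sigma)>\max(e_s(\sigma),0)\}.
\]
Consider $\sigma\in D_s$, and let the segment from $\sigma$ to $\tau$ attain $e_{s+1}(\sigma)$. This segment must contain $\rho_s$. If $\sigma\prec\rho\preceq\rho_s$, then the part from $\sigma$ to $\rho^-$ contributes at most $e_s(\sigma)$, so the part from $\rho$ to $\tau$ contributes a positive amount. Thus every string from $\sigma$ to $\rho_s$ lies in $N$. It follows that $D_s$ is a finite set contained in a single component of $N$.

Whenever $D_s\neq\emptyset$, let $b_s=\max_{\sigma\in D_s}r_{s+1}(\sigma)$ and $J_s=[b_s-a_s,b_s]$. These intervals form a Solovay test relative to $B$, so only finitely many of them contain $\Omega^B$.

Now let $\mathcal C$ be a component containing a high string. Since $r_0<\Omega^B$ everywhere, there is a least $s$ such that $r_{s+1}(\sigma)>\Omega^B$ for some $\sigma\in\mathcal C$, and then $r_s\leq\Omega^B$ on $\mathcal C$. This $\sigma$ lies in $D_s$, so $\emptyset\neq D_s\subseteq\mathcal C$. Consequently $b_s-a_s\leq\Omega^B<b_s$. Distinct components give distinct $s$, which proves the claim.

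Some component therefore contains infinitely many prefixes of $A$. Being connected, it contains almost all of them. Add the remaining ones to $N$ to obtain a $B$-c.e.\ set $N'$, and define
\[
f(\rho)=\sum_{\sigma\in N',\ \sigma\succeq\rho}d_{B\uh|\sigma|}(|\rho|).
\]
This function is $B$-left-c.e., and $\|f\|\leq\sum_{\sigma\in N'}\ell(\sigma)<\infty$ by Lemma \ref{lem:sun}. Hence
\[
\m^B(n)=\sum_{t\geq n}d_{B\uh t}(n)\leq f(A\uh n)\lesssim\m^B(A\uh n),
\]
and $A$ is $K$-trivial relative to $B$.
\end{proof}

\begin{theorem}[Anti-exchange]\label{thm:antiexchange}
Suppose that $A,B\notin\hull(\mathcal B)$. If $A\in\hull(\mathcal B\cup\{B\})$ and $B\in\hull(\mathcal B\cup\{A\})$, then $A\equiv_{LR}B$.
\end{theorem}

\begin{proof}
Choose a finite $F\subseteq\mathcal B$ with $\m^A\lesssim\m^B+\m_F$ and $\m^B\lesssim\m^A+\m_F$. Let $x_t=\langle A\uh t,B\uh t\rangle$. With constants independent of $t$,
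\begin{align*}
\Delta(B\uh t)&\lesssim\m^B(B\uh t)\lesssim\m^A(B\uh t)+\m_F(B\uh t),\\
\m^A(B\uh t)&\lesssim\m^A(x_t)\lesssim\m^B(x_t)+\m_F(x_t)\lesssim\m^B(A\uh t)+\m_F(B\uh t).
\end{align*}
Combining these and summing over $t\geq n$ gives
\[
T^B(n)\lesssim\sum_{t\geq n}\m^B(A\uh t)+\sum_{t\geq n}\m_F(B\uh t).
\]
By Lemma \ref{lem:liminf} applied to $B$, the last sum is $o(T^B(n))$ along a subsequence. So the first sum is not $o(T^B(n))$. By Theorems \ref{thm:tails} and \ref{thm:Ktriv}, $A\leq_{LR}B$. The other reduction follows by symmetry.
\end{proof}

\subsection{The degrees of random oracles}

\begin{theorem}\label{thm:necessary}
Let $\mu$ be a computable measure.
\begin{itemize}
\item[($i$)] If $\MLR_\mu$ is countable, then $\Rmu\cong\Lat(E)$ for a hyperarithmetical convex geometry $E$.
\item[($ii$)] If $\Rmu$ is countable, then so is $\MLR_\mu$. In particular, $\mu$ is trivial.
\end{itemize}
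\end{theorem}

\begin{proof}
Let $E$ be the set of $LR$-degrees of noncomputable $\mu$-random sequences, with the closure operator induced by $\hull$. Each such sequence $R$ is Turing equivalent to some $\widehat R\in\MLR$. Since $R$ derandomizes $\widehat R$, the empty set is closed in $E$. By Theorem \ref{thm:antiexchange}, $E$ is a convex geometry.

For $Y\in\MLR$, Lemma \ref{lem:invariance} and van Lambalgen's theorem give
\[
R\in\MLR_\mu^Y\iff\widehat R\in\MLR^Y\iff Y\in\MLR^R.
\]
Let $C(Y)$ be the set of degrees in $E$ relative to which $Y$ is random. Then $\Rmu$ is isomorphic to $\{C(Y):Y\in\MLR\}$ under reverse inclusion. Each $C(Y)$ is closed, by Proposition \ref{prop:separate}($i$).

($i$) By Proposition \ref{prop:separate}($ii$), every closed set has the form $C(Y)$. Every countable $\Sigma^1_1$ class is contained in the set of columns of some hyperarithmetical set \cite[Section 4F]{Mos09}. Apply this to $\MLR_\mu$. The geometry $E$ then has a copy that is arithmetical in the resulting set.

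($ii$) Let $C(Y_0),C(Y_1),\dots$ list all the sets $C(Y)$. Suppose that a closed set $C$ is missing from the list, and choose $\mathbf a_n\in C\mathbin\triangle C(Y_n)$ for each $n$. Proposition \ref{prop:separate}($ii$) provides a random $Y$ such that $C(Y)$ agrees with $C$ on every $\mathbf a_n$. Then $C(Y)$ is missing too, which is absurd. So there are only countably many closed sets, and $E$ is countable by Lemma \ref{lem:geometry}($i$). As each $LR$-degree is countable, so is $\MLR_\mu$.
\end{proof}

\section{Trivial Measures and Convex Geometries}\label{sec:geometries}

We now show that Theorem \ref{thm:necessary} gives the only restriction on $\Rmu$ for measures with countably many random sequences.

\begin{theorem}\label{thm:realize}
For every hyperarithmetical convex geometry $E$, there is a trivial computable measure $\mu$, with $\MLR_\mu$ countable, such that
\[
\Dmu=\Rmu\cong\Lat(E).
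\]
\end{theorem}

We build one random sequence $R_i$ for each $i\in E$. At each stage we choose a linear order as in Lemma \ref{lem:geometry}($ii$), and each sequence gives short descriptions to long prefixes of the sequences that precede it. For three points $1,2,3$ on a line, for instance, we use the orders in which $2$ is not last. So at every stage $R_2$ is described by $R_1$ or by $R_3$, although neither of them does this at all stages.

The relation $\m^{R_2}\lesssim\m^{R_1}+\m^{R_3}$ would let us handle random oracles. To handle all oracles we need a way to transfer tests. Put
\[
\mb(\tau)=\int\m^Z(\tau)\,d\lambda(Z),\qquad\xi_n(Z)=\sum_{t\geq n}2^t\,\mb(Z\uh t),\qquad P(n,\theta)=\{Z:\xi_n(Z)\leq\theta\}.
\]
The function $\xi_0$ is lower semicomputable with integral at most $1$, so it is finite on random sequences. This is a form of the ample excess lemma \cite{MY08}. For rational $\theta$, the class $P(n,\theta)$ is $\Pi^0_1$, and it increases with $n$ and with $\theta$.

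\begin{lemma}\label{lem:transfer}
From a string $\sigma$ and positive rationals $\theta,\eps$, we can effectively find a $\Sigma^0_1$ class $W(\sigma,\theta,\eps)$ of measure at most $2^{-|\sigma|}\cdot2\theta/\eps$ with the following property. If $\tau\succeq\sigma$, $\lambda(P(|\sigma|,\theta)\mid\tau)\geq1/2$, and $\m^Z(\tau)\geq\eps$, then $Z\in W(\sigma,\theta,\eps)$.
\end{lemma}

\begin{proof}
Let $a_s(\tau)=\int d_{Z\uh s}(\tau)\,d\lambda(Z)$, so that $\mb=\sum_sa_s$. Define the clopen set $P_s$ like $P(|\sigma|,\theta)$, with $\sum_{u\leq s}a_u$ in place of $\mb$. Call $(\tau,s)$ \emph{good} if $\tau\succeq\sigma$ and $\lambda(P_s\mid\tau)\geq1/2$. Let $W$ consist of all $Z$ such that $\m^{Z\uh s}(\tau)\geq\eps$ for some good pair $(\tau,s)$. Since each $P_s$ contains $P(|\sigma|,\theta)$, the class $W$ has the stated property.

The sets $P_s$ decrease, so for each $\tau$ the good stages form an initial segment of $\omega$. Markov's inequality now gives
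\begin{align*}
\eps\lambda(W)&\leq\sum_{(\tau,s)\text{ good}}a_s(\tau)
\leq2\sum_{s}\sum_{\tau\succeq\sigma}a_s(\tau)\,2^{|\tau|}\lambda(P_s\cap\cyl\tau)\\
&=2\int_{\cyl\sigma}\ \sum_{s\,:\,Z\in P_s}\ \sum_{t\geq|\sigma|}2^ta_s(Z\uh t)\,d\lambda(Z).
\end{align*}
By the definition of $P_s$, the integrand is at most $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
If $E$ is empty, take a computable point mass. Otherwise we may assume that $E$ is an initial segment of $\{1,2,\dots\}$. Fix $H=\emptyset^{(\alpha)}$, with $\alpha\geq1$ a computable ordinal, that computes the relation $i\in\cl(F)$. Recall that $\{H\}$ is a $\Pi^0_2$ class \cite[Chapter II]{Sac90}.

\medskip\noindent\textbf{Step 1: Coding.}
The Ku\v{c}era--G\'acs theorem, in its uniform form \cite[Section 8.3]{DH10}, provides functionals $\Gamma,\Psi$ such that for every $X$, the sequence $\Gamma(\emptyset'\oplus X)$ is random and is mapped to $X$ by $\Psi$. Let $R(B)=\Gamma(\emptyset'\oplus(H\oplus B))$. Then $R(B)$ is random and $R(B)\equiv_TH\oplus B$. Fix a monotone $H$-computable map $\gamma$ on strings such that $R(B)=\bigcup_n\gamma(B\uh n)$ for all $B$, and such that one more input bit yields at most one more output bit.

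The closed sets $\{B:\xi_0(R(B))\leq c\}$, for $c\in\omega$, cover $\cs$. By the Baire category theorem, $\xi_0(R(B))$ is bounded on some cylinder $\cyl{\sigma_*}$. All sequences $B$ that we build will extend $\sigma_*$. For $\sigma\succeq\sigma_*$, abbreviate $(H\uh|\sigma|)\oplus\sigma$ to $H\oplus\sigma$ and put
\[
\kappa(\sigma)=\|\m^{H\oplus\sigma}\|+\sum_{\rho\preceq\gamma(\sigma)}2^{|\rho|}\,\mb(\rho).
\]
This real-valued function is $H$-computable, nondecreasing, and bounded. Writing $\kappa(B)=\lim_n\kappa(B\uh n)$, we have for $\sigma\prec B$
\begin{equation}\label{eq:gain}
\kappa(B)-\kappa(\sigma)=\|\m^{H\oplus B}-\m^{H\oplus\sigma}\|+\xi_{|\gamma(\sigma)|+1}(R(B)).
\end{equation}

A $1$ in position $\langle x,k,n\rangle$ of a string or sequence is called a \emph{request for $x$ of weight $2^{-k}$}. The padding $n$ allows us to append any request to any string. Let $w(\sigma)$ and $w(B)$ denote the total weight of the requests. If $w(B)<\infty$, then the weight that $B$ requests for $x$ is a summable $B$-left-c.e.\ function of $x$, and hence is $\lesssim\m^{R(B)}(x)$.

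\medskip\noindent\textbf{Step 2: Stable strings.}
Say that $\sigma$ is \emph{$(k,\eta)$-stable} if
\[
\kappa(\tau)-\kappa(\sigma)\leq k\bigl(w(\tau)-w(\sigma)\bigr)+\eta\quad\text{for all }\tau\succeq\sigma.
\]
For rational $\eta$ this is a $\Pi^0_1(H)$ property, and it is preserved by appending zeros. For $\eta>0$, every string has a $(k,\eta)$-stable extension: take one at which $\kappa-kw$ is within $\eta$ of its supremum over all extensions. We need a bound on the weight that this uses.

\smallskip\noindent\emph{Claim.} Suppose that $\sigma$ is $(k,\eta)$-stable, $\sigma'\succeq\sigma$, and $w(\sigma')-w(\sigma)\leq\eta$. For every $\eta'>0$ there is a $(k+1,\eta')$-stable $\sigma''\succeq\sigma'$ with $w(\sigma'')-w(\sigma)\leq(k+2)\eta$.

\smallskip
To see this, choose $\sigma''\succeq\sigma'$ at which $\kappa-(k+1)w$ is within $\eta'$ of its supremum over extensions of $\sigma'$ and is at least its value at $\sigma'$. With $u=w(\sigma'')-w(\sigma')$,
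\[
(k+1)u\leq\kappa(\sigma'')-\kappa(\sigma')\leq\kappa(\sigma'')-\kappa(\sigma)\leq k(u+\eta)+\eta.
\]
So $u\leq(k+1)\eta$, which proves the claim.

\medskip\noindent\textbf{Step 3: The construction.}
For $k\geq1$ let $E_k=E\cap[1,k]$. By Lemma \ref{lem:geometry}($ii$), we can $H$-computably choose linear orders $<_k$ on $E_k$ such that
\begin{itemize}
\item[(a)] no element lies in the closure of its $<_k$-predecessors;
\item[(b)] if $F$ is finite and $i\notin\cl(F)$, then for infinitely many $k$, all of $F$ precedes $i$ in $<_k$.
\end{itemize}
Number the pairs $(k,i)$ with $i\in E_k$ as $p(k,i)=1,2,\dots$, first by increasing $k$ and then by \emph{decreasing} position of $i$ in $<_k$. Note that $k\leq p(k,i)$. Put
\[
\eta_p=2^{-4p^2},\qquad\eps_p=2^{-p}\eta_p,\qquad\theta_p=8^p\eta_p.
\]
The sequence $(\theta_p)$ decreases, and
\begin{equation}\label{eq:gap}
\theta_{p+1}=2^{-4p-1}\eps_p.
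\end{equation}

At the start of stage $k$ we have a $(k,\eta_{p(k,i)})$-stable string $\sigma_{k,i}$ for each $i\in E_k$. If $k\in E$, we take $\sigma_{k,k}$ to be any such extension of $\sigma_*$. Let
\[
n_{k,i}=|\gamma(\sigma_{k,i})|+1,\qquad x_k=2\max_{i\in E_k}|\sigma_{k,i}|.
\]
Treat the elements $i\in E_k$ in $<_k$-increasing order as follows, with $p=p(k,i)$.
\begin{itemize}
\item[(1)] Append to $\sigma_{k,i}$ a request of weight $\eps_p$ for $x_k$, and one of weight $\eps_p$ for each string $\gamma(\sigma_{k+1,j})$ with $j<_ki$. This adds weight at most $k\eps_p\leq\eta_p$.
\item[(2)] By the claim, extend the result to a $(k+1,\eta_{p(k+1,i)})$-stable string $\sigma''$ with $w(\sigma'')-w(\sigma_{k,i})\leq(k+2)\eta_p$.
\item[(3)] Let $\sigma_{k+1,i}=\sigma''0^l$, where $l\geq1$ is chosen so that
\begin{equation}\label{eq:dense}
\lambda\bigl(P(n_{k,i},\theta_p)\mid\gamma(\sigma_{k+1,i})\bigr)\geq1/2.
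\end{equation}
\end{itemize}
Such an $l$ exists. Indeed, the stability of $\sigma_{k,i}$ gives $\kappa(\sigma''0^\omega)-\kappa(\sigma_{k,i})\leq(k(k+2)+1)\eta_p\leq\theta_p$. By \eqref{eq:gain}, the random sequence $R(\sigma''0^\omega)$ lies in $P(n_{k,i},\theta_p)$, and Lemma \ref{lem:iterate}($ii$) applies.

Let $B_i=\bigcup_k\sigma_{k,i}$ and $R_i=R(B_i)$. Summing the bounds in (2) over all stages from $k$ on gives $w(B_i)-w(\sigma_{k,i})\leq2(k+2)\eta_{p(k,i)}$. So $w(B_i)$ is finite, and by stability
\begin{equation}\label{eq:future}
\kappa(B_i)-\kappa(\sigma_{k,i})\leq(2k(k+2)+1)\eta_{p(k,i)}\leq\theta_{p(k,i)}.
\end{equation}

The construction is computable in $H'$, so the $R_i$ have uniformly $H$-computable approximations $R^H_{i,s}$. We have $Z=R_i$ if and only if $\Psi(Z)$ is total, its even half $H^*$ equals $H$, and $(\forall n)(\exists s>n)\ Z\uh n=R^{H^*}_{i,s}\uh n$. Thus the singletons $\{R_i\}$ are uniformly $\Pi^0_2$. Let $\mu$ and $S(X)$ be as in Lemma \ref{lem:tally}. It remains to show that every $S(X)$ is closed, and that every closed set is $S(Y)$ for a random $Y$.

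\medskip\noindent\textbf{Step 4: Every $S(X)$ is closed.}
Put
\[
W(\sigma)=\bigcup_{p\geq1}W(\sigma,\theta_{p+1},2^{-p}\eps_p).
\]
By Lemma \ref{lem:transfer} and \eqref{eq:gap}, $\lambda(W(\sigma))\leq2^{-|\sigma|}\sum_p2^{-3p}\leq2^{-|\sigma|}$.

Let $F$ be finite and $i\in\cl(F)\setminus F$. We show that for every sufficiently large $n$, some $j\in F$ has $R_j\in W(R_i\uh n)$. Take $k$ with $n_{k,i}\leq n<n_{k+1,i}$. For large $n$ we have $F\subseteq E_k$, so by (a) some $j\in F$ satisfies $i<_kj$. Let $p=p(k,j)$ and $\tau=\gamma(\sigma_{k+1,i})$. Then $\tau\succeq R_i\uh n$ and $p+1\leq p(k,i)$, so \eqref{eq:dense} implies $\lambda(P(n,\theta_{p+1})\mid\tau)\geq1/2$. Moreover, $B_j$ contains a request for $\tau$ of weight $\eps_p$. Hence $\m^{R_j}(\tau)\geq2^{-p}\eps_p$ once $n$, and with it $p$, is large. Thus $R_j\in W(R_i\uh n)$.

If $R_i\notin\MLR^X$, there is an $X$-c.e.\ set $G$ of strings, containing infinitely many prefixes of $R_i$, with $\sum_{\sigma\in G}2^{-|\sigma|}<\infty$. Then $(W(\sigma))_{\sigma\in G}$ is a Solovay test relative to $X$, and some $R_j$ with $j\in F$ fails it. So $F\subseteq S(X)$ implies $i\in S(X)$.

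\medskip\noindent\textbf{Step 5: Every closed set is $S(Y)$ for a random $Y$.}
Let $F$ be finite and $i\notin\cl(F)$. We claim that $R_i\notin\hull\{R_j:j\in F\}$. For empty $F$, this holds because $R_i$ derandomizes itself. Otherwise let $k$ be one of the stages given by (b), and let $p=p(k,i)$. The request made in (1) gives $\eps_p\lesssim\m^{R_i}(x_k)$. For $j\in F$ we have $\m^{H\oplus\sigma_{k,j}}(x_k)=0$ and $p(k,j)\geq p+1$. So by \eqref{eq:gain}, \eqref{eq:future}, and \eqref{eq:gap},
\[
\m(x_k)+\m^{R_j}(x_k)\lesssim\m^{H\oplus B_j}(x_k)\leq\theta_{p+1}=2^{-4p-1}\eps_p.
\]
The constants do not depend on $k$, so the claim follows.

Given a closed $C\subseteq E$, Proposition \ref{prop:separate}($ii$) now provides a random $Y$ that is $R_i$-random exactly for $i\in C$. By van Lambalgen's theorem, $S(Y)=C$.
\end{proof}

Together, Theorems \ref{thm:necessary} and \ref{thm:realize} give the classification.

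\begin{theorem}\label{thm:classify}
The following are equivalent for a countable partial order $L$.
\begin{itemize}
\item[($i$)] $L\cong\Rmu$ for some computable measure $\mu$.
\item[($ii$)] $L\cong\Dmu=\Rmu$ for some trivial computable measure $\mu$.
\item[($iii$)] $L$ has a hyperarithmetical copy, and $L\cong\Lat(E)$ for some convex geometry $E$.
\end{itemize}
For finite $L$, these hold if and only if $L$ is a join-distributive lattice.
\end{theorem}

\begin{proof}
Clearly ($ii$) implies ($i$). Assume ($i$). By Theorem \ref{thm:necessary}, $L\cong\Lat(E)$ with $E$ hyperarithmetical. The closed sets form a countable $\Delta^1_1$ class, so they are among the columns of a hyperarithmetical set. This yields a hyperarithmetical copy of $L$.

Assume ($iii$). By Lemma \ref{lem:geometry}($i$), the points of $E$ correspond to a first-order definable subset of $L$. Furthermore, $x\in\cl(F)$ if and only if $\cl\{x\}$ lies above $\bigwedge_{y\in F}\cl\{y\}$ in $\Lat(E)$. So $E$ has a copy arithmetical in any given copy of $L$, and Theorem \ref{thm:realize} gives ($ii$).
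\end{proof}

\section{Trivial Measures and Arbitrary Finite Lattices}\label{sec:lattices}

A finite join-distributive lattice has no sublattice isomorphic to the diamond $M_3$. We now show that the full structure $\Dmu$ obeys no restriction of this kind, even when it is finite.

\begin{theorem}\label{thm:embed}
For every finite lattice $L$, there is a trivial computable measure $\mu$ such that $\Dmu$ is a finite lattice and $L$ embeds into $\Dmu$, preserving meets, joins, $0$ and $1$.
\end{theorem}

Write $+$ for bitwise addition modulo $2$. Kuyper and Miller \cite{KM17} showed that $Z\mapsto Z+C$ preserves randomness exactly when $C$ is $K$-trivial. This suggests that an oracle can tell $Z$ from $Z+C$ by destroying the $K$-triviality of $C$. We use sets $C_g$ for which this can be done only by derandomizing an associated sequence $G_g$.

\subsection{Guarded $K$-trivial sets}

For an infinite computable set $J$, let $\Omega_J$ consist of the bits of $\Omega$ at positions in $J$. It is random, and it is low if $J$ is coinfinite. We use four further published results.
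\begin{itemize}
\item[(A)] If $J,J'$ are infinite computable sets and $|J\cap[0,n)|-|J'\cap[0,n)|$ is unbounded above, then some c.e.\ set is computable from $\Omega_J$ but not from $\Omega_{J'}$ \cite[Section 5 and Theorem 3.1]{GMNT24}.
\item[(B)] If $G\not\geq_T\emptyset'$ is random and belongs to a $\Pi^0_1$ class $P$, then $\liminf_n\lambda(P\mid G\uh n)>0$ \cite{BHMN14}.
\item[(C)] If $G$ is random, then every nonempty $\Pi^0_1$ class has a member $X$ with $G\in\MLR^X$ \cite{DHMN05,RS15}.
\item[(D)] If $X$ has PA degree and $C\not\leq_TX$ is c.e., then $X\oplus C\geq_T\emptyset'$ \cite{DR14}.
\end{itemize}

Part ($i$) of the next lemma is an analogue of a theorem about $\Omega$ in \cite{GMMT18}. Its proof combines arguments from \cite{HNS07} and \cite{BHMN14}.

\begin{lemma}\label{lem:guards}
Let $\Lambda$ be a finite set with at least two elements. There are $\Delta^0_2$ random sequences $G_g$ and c.e.\ sets $C_g$, for $g\in\Lambda$, with the following properties.
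\begin{itemize}
\item[($i$)] If $G_g\in\MLR^X$, then $C_g$ is $K$-trivial relative to $X$.
\item[($ii$)] For every nonempty $N\subseteq\Lambda$ there is an oracle $X_N$ such that
\begin{itemize}
\item[$\circ$] for $h\in N$, we have $G_h\in\MLR^{X_N}$ and $X_N\oplus G_h$ is low;
\item[$\circ$] for $g\notin N$, we have $G_g\notin\MLR^{X_N}$ and $X_N\oplus C_g\geq_T\emptyset'$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
By distributing rapidly growing intervals in rotation, partition $\omega$ into computable sets $J_g$ such that (A) applies to each pair $J_g$, $\omega\setminus J_g$. Let $G_g=\Omega_{J_g}$, and let $C_g\leq_TG_g$ be a c.e.\ set that $\Omega_{\omega\setminus J_g}$ does not compute.

($i$) Drop the subscript and write $C=\Phi^G$. The $\Pi^0_1$ class
\[
P=\{Z:\text{there is no }n\in C\text{ with }\Phi^Z(n)\dn=0\}
\]
contains $G$. By (B), there is a rational $\delta>0$ with $\lambda(P\mid G\uh n)>2\delta$ for almost all $n$.

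Suppose that $G\in\bigcap_kU_k^{X\oplus C}$, where $(U_k)$ is the universal oracle test. Let $W_k$ be the $\Sigma^0_1(X)$ class of all $Z$ such that, for some $s$ and $n$, we have $\Phi^Z\succeq C_s\uh n$ and $Z$ is enumerated into $U_k$ by the oracle $(X\uh n)\oplus(C_s\uh n)$. Then $G\in W_k$. If $Z\in P$ and $\Phi^Z\succeq C_s\uh n$, then $C_s\uh n=C\uh n$. Hence $\lambda(W_k\cap P)\leq2^{-k}$.

Given $\sigma$, take the least $k$ with $2^{-k}\leq\delta2^{-|\sigma|}$. Enumerate $W_k\cap\cyl\sigma$ into $V(\sigma)$ for as long as its relative measure stays at most $1-\delta$. For long prefixes $\sigma$ of $G$ this bound is never exceeded, so $G\in V(\sigma)$. Lemma \ref{lem:iterate}($i$) then contradicts $G\in\MLR^X$. Therefore $G\in\MLR^{X\oplus C}$, and Theorem \ref{thm:Ktriv} applies.

($ii$) For $N=\Lambda$ take the empty oracle. Otherwise let $G=\Omega_J$ with $J=\bigcup_{h\in N}J_h$. Then $G$ is low and random, and it computes no $C_g$ with $g\notin N$. By (C), for some $c$ the completions $X$ of Peano arithmetic with $(\forall n)\ K^X(G\uh n)\geq n-c$ form a nonempty $\Pi^0_1(G)$ class.

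Run the low basis construction relative to $G$ on this class, using the oracle $G'\equiv_T\emptyset'$, and interleave the usual cone avoidance steps. That is, for each functional $\Phi$ and each $g\notin N$, pass to a nonempty subclass on which $\Phi^X(n)\dn=C_g(n)$ fails for a fixed $n$. Such an $n$ exists by compactness, because $C_g\not\leq_TG$, and $\emptyset'$ can find it. We obtain a member $X_N$ such that $X_N\oplus G$ is low and $C_g\not\leq_TX_N$ for $g\notin N$.

The assertions about $h\in N$ are now immediate. For $g\notin N$, (D) gives $X_N\oplus C_g\geq_T\emptyset'$. Since $X_N$ is low, Theorem \ref{thm:Ktriv} shows that $C_g$ is not $K$-trivial relative to $X_N$. So $G_g\notin\MLR^{X_N}$ by ($i$).
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
By Theorem \ref{thm:realize}, we may assume that $|L|\geq3$. Apply Lemma \ref{lem:guards} to $\Lambda=L\setminus\{0\}$.

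\medskip\noindent\textbf{Step 1: A finite lattice containing $L$.}
Let $E=\{(h,a)\in L\times L:h\not\leq a\}$. For $S\subseteq E$, let $\dom S\subseteq\Lambda$ be the set of first coordinates of its members. Write $\dn a=\{g\in L:g\leq a\}$. Call $S$ \emph{admissible} if, for all $(h,a),(h,b)\in E$,
\[
\dn a\mathbin\triangle\dn b\subseteq\dom S\quad\text{implies}\quad\bigl((h,a)\in S\iff(h,b)\in S\bigr).
\]
The admissible sets include $\emptyset$ and $E$ and are closed under intersection. So they form a finite lattice $\widehat L$ under reverse inclusion. For $p\in L$, put
\[
S_p=\{(h,a)\in E:p\leq a\}.
\]
Then $\dom S_p=L\setminus\dn p$, so $p\mapsto S_p$ is injective. Each $S_p$ is admissible: if $p\leq a$ and $p\not\leq b$, then $p$ belongs to $\dn a\mathbin\triangle\dn b$ but not to $\dom S_p$. Clearly $S_0=E$, $S_1=\emptyset$, and $S_{p\vee q}=S_p\cap S_q$.

For meets, we must show that every admissible $S\supseteq S_p\cup S_q$ contains $S_{p\wedge q}$. Note that $\dom S\supseteq L\setminus\dn(p\wedge q)$. Let $(h,a)\in S_{p\wedge q}$. Then $h\not\leq p\wedge q$, so we may assume that $h\not\leq p$, and hence $(h,p)\in S$. Both $a$ and $p$ lie above $p\wedge q$, so $\dn a\mathbin\triangle\dn p\subseteq\dom S$. Therefore $(h,a)\in S$.

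Thus $L$ embeds into $\widehat L$. We will arrange that $\Dmu\cong\widehat L$.

\medskip\noindent\textbf{Step 2: Choosing the sequences.}
For $a\in L$, let $M_a=\bigoplus_{g\in\Lambda}C_{g,a}$, where $C_{g,a}=C_g$ if $g\leq a$ and $C_{g,a}=\emptyset$ otherwise. Then $M_a+M_b$ is Turing equivalent to the join of the $C_g$ with $g\in\dn a\mathbin\triangle\dn b$. In this step, $S$ ranges over the nonempty admissible sets. For $h\in\dom S$, let $V_{S,h}=X_{\dom S}\oplus G_h$, which is low.

We construct $\Delta^0_2$ sequences $Y_h$ and $Z_S$ such that, whenever $(h,a)\in E$ and $h\in\dom S$,
\begin{equation}\label{eq:goal}
(Y_h+M_a)\oplus Z_S\in\MLR^{V_{S,h}}\iff(h,a)\in S.
\end{equation}
Work in the finite power of Cantor space consisting of all tuples $((Y_h)_h,(Z_S)_S)$. For each triple $\beta=(S,h,a)$ with $(h,a)\in S$, let $U_\beta$ be the set of tuples for which $(Y_h+M_a)\oplus Z_S$ lies in a fixed component of the universal $V_{S,h}$-test. Choose the components so small that the complement $Q_0$ of $\bigcup_\beta U_\beta$ has positive measure. Every tuple in $Q_0$ satisfies the implication from right to left in \eqref{eq:goal}.

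For the other implication, fix $S$ and $(h,a)\in E\setminus S$ with $h\in\dom S$, and write $V=V_{S,h}$. For a string $\rho$, let $I(\rho,k)$ be the event that the column of $Z_S$ indexed by the string $(Y_h\uh|\rho|)+\rho$ begins with $0^k$. Once $Y_h$ is fixed, distinct strings $\rho$ address distinct columns, and long strings address columns with long indices. So this is an array. Put
\[
A_t=I(M_a\uh t,K^V(t)).
\]
If a tuple lies in infinitely many $A_t$, then $(Y_h+M_a)\oplus Z_S$ fails the Solovay test relative to $V$ whose $t$th member is $\{Y\oplus Z:0^{K^V(t)}\prec Z^{[Y\uh t]}\}$.

\smallskip\noindent\emph{Claim.} If $D_0$ is clopen and $\lambda(Q_0\cap D_0)>0$, then $\lambda(Q_0\cap D_0\cap A_t)>0$ for infinitely many $t$.

\smallskip
Take $D$ and the summable functions $f_\beta$ from Lemma \ref{lem:array}. We estimate $f_\beta(M_a\uh t)$ for each $\beta=(S',h',b)$.

\smallskip\noindent\emph{Case 1: $S'\neq S$.} For long $\rho$, the set $U_\beta\cap D$ is independent of every $I(\rho,k)$. So $f_\beta$ is constant on long strings, and being summable, it vanishes on them.

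\smallskip\noindent\emph{Case 2: $S'=S$ and $h'\neq h$.} The set $U_\beta\cap D$ depends on $Y_h$ only through its first $t_0$ bits, for some $t_0$. Translating the later bits of $Y_h$ shows that $f_\beta(\rho)$ depends only on $|\rho|$ and $\rho\uh t_0$ when $|\rho|\geq t_0$. By summability, $f_\beta(M_a\uh t)\lesssim2^{-t}=o(\m^V(t))$.

\smallskip\noindent\emph{Case 3: $S'=S$ and $h'=h$.} Translation of $Y_h$ by $M_b$ preserves measure. It carries $U_\beta\cap D$ to a $\Sigma^0_1(V)$ class, and it carries $I(\rho,k)$ to $I(\rho+M_b\uh|\rho|,k)$. So $\rho\mapsto f_\beta(\rho+M_b\uh|\rho|)$ is $V$-left-c.e.\ and summable, whence
\[
f_\beta(M_a\uh t)\lesssim\m^V\bigl((M_a+M_b)\uh t\bigr).
\]
Since $(h,b)\in S$ and $(h,a)\notin S$, admissibility provides some $g\in\dn a\mathbin\triangle\dn b$ outside $\dom S$. By Lemma \ref{lem:guards}($ii$), $(M_a+M_b)\oplus V\geq_T\emptyset'$. As $V$ is low, $M_a+M_b$ is not $K$-trivial relative to $V$. By Theorem \ref{thm:tails}, $\sum_{t\geq n}f_\beta(M_a\uh t)=o(T^V(n))$.

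\smallskip
Now $T^V(n)\lesssim\sum_{t\geq n}\m^V(t)$, because $t\mapsto\Delta(V\uh t)$ is $V$-computable and summable. The three cases therefore give
\[
\sum_{t\geq n}\sum_\beta f_\beta(M_a\uh t)<\sum_{t\geq n}\m^V(t)
\]
for all large $n$. So $\m^V(t)>\max_\beta f_\beta(M_a\uh t)$ for infinitely many $t$, and the claim follows from Lemma \ref{lem:array}.

Each $U_\beta$ is $\Sigma^0_1(\emptyset')$. Its measure is left-c.e.\ in a low set, and hence is $\emptyset'$-computable. It follows that $\lambda(Q_0\cap D_0)$ is $\emptyset'$-computable uniformly in the clopen set $D_0$. By lowness, $\emptyset'$ also computes the clopen sets $A_t$. Using the claim, $\emptyset'$ can thus build a sequence of cylinders shrinking to a point, each meeting $Q_0$ in positive measure, that enters infinitely many $A_t$ for each of the finitely many choices of $S$ and $(h,a)$. The limit is a $\Delta^0_2$ tuple in the closed set $Q_0$, and it satisfies \eqref{eq:goal}.

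\medskip\noindent\textbf{Step 3: The measure.}
For $(h,a)\in E$, put
\[
R_{h,a}=G_h\oplus(Y_h+M_a),\qquad S(X)=\{(h,a)\in E:R_{h,a}\in\MLR^X\}.
\]

First, every admissible set has the form $S(X)$. We have $S(\emptyset')=\emptyset$, so let $S$ be nonempty and admissible, and let $N=\dom S$. If $h\notin N$, then $G_h\notin\MLR^{X_N}$, and so $R_{h,a}\notin\MLR^{X_N}$. If $h\in N$, then $G_h\in\MLR^{X_N}$, and van Lambalgen's theorem turns \eqref{eq:goal} into
\[
R_{h,a}\oplus Z_S\in\MLR^{X_N}\iff(h,a)\in S.
\]
Since $S$ is nonempty, $Z_S\in\MLR^{X_N}$. A second application of van Lambalgen's theorem gives $S(X_N\oplus Z_S)=S$. The case $S=E$ shows that every $R_{h,a}$ is random.

Second, every $S(X)$ is admissible. Let $N=\dom S(X)$ and $C=\bigoplus_{g\in N}C_g$. Each $G_g$ with $g\in N$ is $X$-random. Adjoin the sets $C_g$, for $g\in N$, to $X$ one at a time. By Lemma \ref{lem:guards}($i$) and Theorem \ref{thm:Ktriv}, the class of relatively random sequences is unchanged at each step, so $\MLR^{X\oplus C}=\MLR^X$. If $\dn a\mathbin\triangle\dn b\subseteq N$, then $R_{h,a}+R_{h,b}\leq_TC$. Hence $R_{h,a}$ is $X$-random if and only if $R_{h,b}$ is.

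The finitely many sequences $R_{h,a}$ are $\Delta^0_2$, so their singletons are $\Pi^0_2$. Lemma \ref{lem:tally} now yields a trivial computable measure $\mu$ with $\Dmu\cong\widehat L$.
\end{proof}

Our results classify the finite orders $\Rmu$, but not the finite orders $\Dmu$. Two questions remain. By Theorem \ref{thm:classify}, a positive answer to the first would require a degree containing no random oracle.

\begin{question}
Is $M_3$ itself isomorphic to $\Dmu$ for some computable measure $\mu$?
\end{question}

\begin{question}
If $\Dmu$ is finite, must it be a lattice?
\end{question}

\end{document}
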